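\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Spectra of Herglotz Matrices]{On the Number of Spectra
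Determining a Matrix-Valued Herglotz Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34A55, 30E20; Secondary 47A55, 47B25.}

\begin{abstract}
Matrix versions of Borg's two-spectra theorem recover an $n\times n$
Herglotz matrix, or a matrix potential, from a number of spectra of
order $n^2$. We show that the correct number is $2n$, up to one
additional spectrum in general. Every Herglotz matrix with discrete
spectrum is determined by $2n+1$ suitably chosen spectra. Only $2n$
are needed for every rational Herglotz matrix and for every integrable
matrix potential on a compact interval. On the other hand, for a
generic rational Herglotz matrix of large degree no choice of $2n-1$
self-adjoint boundary conditions is sufficient. In the real symmetric
case the three numbers are $n+2$, $n+1$, and $n$.

The first result extends to arbitrary measures, with spectral shift
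functions in place of spectra. Applications are given to self-adjoint
extensions, finite-rank perturbations, and matrix-valued
Schr\"odinger operators.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The self-adjoint realizations of a Hamiltonian system are encoded in a
single Herglotz matrix, that is, in an analytic function
$M:\bbC_+\to M_n(\bbC)$ with $\Im(M(z))\geq0$. Such a function has the
representation
\begin{equation}\label{1.1}
M(z)=C+Dz+\int_\bbR d\Omega(\lambda)
\big((\lambda-z)^{-1}-\lambda(1+\lambda^2)^{-1}\big),
\quad C=C^*,\ D\geq0,
\end{equation}
and a change of boundary conditions replaces it by a linear fractional
transform. For instance, if $M$ is the Weyl--Titchmarsh matrix of
$-d^2/dx^2+Q$, then the condition $u'(0)=Au(0)$, $A=A^*$, leads to
\begin{equation}\label{1.2}
N_A(z)=(A-M(z))^{-1}.
\end{equation}
When the spectrum is discrete, the eigenvalues are the poles of $N_A$.

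For $n=1$ the Aronszajn--Donoghue theory describes how the associated
measures depend on the boundary condition. It includes an inverse
theorem: two discrete spectra and one normalization determine $M$.
This is Donoghue's abstract form \cite{Do65} of Borg's theorem
\cite{Bo46}. Gesztesy and Tsekanovskii record it in
\cite[Theorem~3.2\,(v)]{GT00}. Their matrix result
\cite[Theorem~6.6]{GT00} extends the statements on absolutely
continuous and discrete spectra, and later work treated the mutual
singularity of the singular parts (see \cite{LT20}). The inverse
theorem has no counterpart in \cite[Theorem~6.6]{GT00}, and the
present paper is devoted to it.

For Schr\"odinger operators it is known that $M$ determines $Q$
\cite{Ca02}, \cite{GKM02}, \cite{Yu06}. The Borg-type theorems known
to us recover $M$ entry by entry and therefore use quadratically many
spectra: $n(n+1)/2+1$ for real symmetric potentials \cite{Sh07} and
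$n^2+1$ in \cite{CS11}; see also Malamud \cite{Ma05}. A count of
parameters suggests that this is far too many. A simple pole and its
residue depend on $2n$ real numbers, and each spectrum supplies one
number per pole. Accordingly we put
\begin{equation}\label{1.3}
b_n=\begin{cases}2n&\text{in the Hermitian case,}\\
n+1&\text{in the real symmetric case,}\end{cases}
\end{equation}
so that $b_1=2$ in either case.

Our principal results show that this count gives the right answer.
Every Herglotz matrix with discrete spectrum is determined by $b_n+1$
spectra, for almost every choice of a boundary condition and of $b_n$
rank-one perturbations of it (Theorem~\ref{t4.2}). With $b_n$ spectra
there is no redundancy, and the equations we obtain have two solutions
at each eigenvalue of an auxiliary problem. We choose the boundary
conditions so that every wrong choice adds positive mass to a certain
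scalar Herglotz function, which the normalization forbids. This gives
uniqueness from exactly $b_n$ spectra under a one-sided bound
(Theorem~\ref{t5.1}). The bound can be met for every rational Herglotz
matrix and for every integrable potential on a compact interval
(Theorem~\ref{t7.2}). Finally, $b_n$ cannot be lowered, whatever
self-adjoint boundary conditions are used (Theorem~\ref{t6.1}). All
uniqueness statements are global: the competing function need not be
close to $M$.

Several ingredients are borrowed. Lemma~\ref{l2.3} is Donoghue's
argument applied to determinants. Lemma~\ref{l3.2} follows the
approach of Simon \cite{Si94} and Jak\v{s}i\'c and Last \cite{JL06} to
the simplicity of singular spectra. Lemma~\ref{l4.1} is the dimension
count of phase retrieval and low-rank matrix recovery \cite{BCE06},
\cite{FSC05}, \cite{RWX21}. Recovery of a potential from only a part
of its matrix-valued data was studied in \cite{Ma05}. The positivity
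argument of Section~\ref{s5} and the resulting optimal count appear to
be new.

The results fall short of a complete solution in three respects.
First, the boundary conditions may depend on $M$, although only
through a genericity condition and, in Theorem~\ref{t5.1}, a smallness
condition. We do not know whether $O(n)$ fixed boundary conditions
work for all Herglotz matrices with discrete spectrum (cf.\
Remark~\ref{r6.2}). Second, we do not know whether the additional
spectrum in Theorem~\ref{t4.2} is ever necessary. Third, the lower
bound is proved for Herglotz matrices and abstract symmetric
operators, not within the smaller class of Schr\"odinger operators.

The paper is organized as follows. Section~\ref{s2} collects basic
facts and shows what two spectra determine. Section~\ref{s3} treats
the multiplicity of the spectrum for generic boundary conditions.
Section~\ref{s4} proves uniqueness in the general case, and
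Section~\ref{s5}, the central section, proves uniqueness from $b_n$
spectra. Section~\ref{s6} contains the lower bound and
Section~\ref{s7} the applications.

\section{Basic Facts on Spectra of Herglotz Matrices}\label{s2}

We treat the two cases in \eqref{1.3} together. Let $\bbF$ be $\bbC$
or $\bbR$ and let $\beta=\dim_\bbR\bbF$. The space $\calS_n$ of
self-adjoint $n\times n$ matrices with entries in $\bbF$ has real
dimension $s_n=n+\beta n(n-1)/2$, and
\[
b_n=\beta(n-1)+2.
\]
The standard basis of $\bbF^n$ is $e_1,\dots,e_n$. A prime on a matrix
means that its first row and column are deleted. ``Almost every''
refers to Lebesgue measure unless another measure is named.

Let $\calN$ be the class of Herglotz matrices with $\Im(M(z))>0$ on
$\bbC_+$. If $\bbF=\bbR$ we also require $M(z)^t=M(z)$. Let $\calN_d$
consist of those $M\in\calN$ that extend meromorphically to $\bbC$
with $M(\overline z)=M(z)^*$. For the standard properties of Herglotz
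matrices we refer to \cite[Sect.~5]{GT00}.

For $M\in\calN$ and $A\in\calS_n$ the function $N_A$ in \eqref{1.2}
belongs to $\calN$, and we denote its measure by $\Omega_A$. If
$M\in\calN_d$, all poles of $N_A$ are real and simple, with residues
$-\Omega_A(\{\lambda\})$. The \emph{spectrum} $\sigma(A)$ is the list
in which $\lambda$ occurs $\rank(\Omega_A(\{\lambda\}))$ times.
Objects belonging to a second function $\wti M$ carry a tilde.

Some normalization is needed already for $n=1$. The following two
cover our applications.

\begin{definition}\label{d2.1}
$M,\wti M\in\calN$ are \emph{equally normalized} if one of the
following holds.

\noindent (a). $M(i)=\wti M(i)$.

\noindent (b). There is a scalar function $m$ such that, as
$y\uparrow\infty$,
\[
|m(y)|\to\infty,\quad \frac{M(iy)}{m(y)}\to I_n,\quad
\frac{\wti M(iy)}{m(y)}\to I_n,\quad
M(iy)-\wti M(iy)=o\big(|m(y)|^2/y\big).
\]
We say that certain spectra \emph{determine} $M\in\calN_d$ if $M$ is
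the only element of $\calN_d$ that is equally normalized with $M$ and
has these spectra.
\end{definition}

\begin{lemma}\label{l2.2}
Let $M,\wti M$ be equally normalized and let $A\in\calS_n$. Then

\noindent (i). In case (a), $N_A(i)=\wti N_A(i)$. In case (b),
$N_A(iy)$ and $\wti N_A(iy)$ tend to zero and their difference is
$o(1/y)$. The same holds for $(A'-M')^{-1}$ and $(A'-\wti M')^{-1}$.

\noindent (ii). If $\Omega_A=\wti\Omega_A$, then $M=\wti M$.
\end{lemma}

\begin{proof}
Part (i) follows from $N_A-\wti N_A=N_A(M-\wti M)\wti N_A$, since in
case (b) both $N_A(iy)$ and $\wti N_A(iy)$ equal
$-m(y)^{-1}(I_n+o(1))$. The submatrices $M',\wti M'$ are equally
normalized as well. In (ii), $N_A-\wti N_A=C+Dz$ with self-adjoint
$C,D$, and (i) gives $C=D=0$.
\end{proof}

For fixed $A$ and for $B\in\calS_n$ we introduce the perturbation
determinant
\begin{equation}\label{2.1}
d_B(z)=\det(I_n+BN_A(z))=\frac{\det(A+B-M(z))}{\det(A-M(z))}.
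\end{equation}

\begin{lemma}\label{l2.3}
Let $M\in\calN_d$. Then

\noindent (i). The order of $d_B$ at $\lambda\in\bbR$ is the
multiplicity of $\lambda$ in $\sigma(A+B)$ minus its multiplicity in
$\sigma(A)$.

\noindent (ii). If $\wti M\in\calN_d$ is equally normalized with $M$,
$\wti\sigma(A)=\sigma(A)$, and $\wti\sigma(A+B)=\sigma(A+B)$, then
$\wti d_B=d_B$.
\end{lemma}

\begin{proof}
(i). Both $A-M$ and its inverse have at most simple poles, so the
exponents in the local Smith form of $A-M$ at $\lambda$ lie in
$\{-1,0,1\}$. The number of exponents $-1$ is the rank of the residue
of $M$, and the number of exponents $1$ is the rank of the residue of
$N_A$. Hence $\det(A-M)$ has order
$\rank(\Omega_A(\{\lambda\}))-\rank(\Omega(\{\lambda\}))$. Now
subtract this from the same formula for $A+B$.

(ii). By (i), $q=d_B/\wti d_B$ is entire, zero-free, and real on
$\bbR$. The eigenvalues of $M(z)-A$ lie in $\bbC_+$, so $\det(M-A)$
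has a continuous argument on $\bbC_+$ with values in $(0,n\pi)$. The
same is true of the other three determinants in $q$. Thus a logarithm
of $q$ is an entire function with bounded imaginary part, and $q$ is
constant. By Lemma~\ref{l2.2}\,(i), the constant is $1$.
\end{proof}

If $B=aa^*$ with $a\in\bbF^n\backslash\{0\}$, then $d_B=1+a^*N_Aa$ is
a scalar Herglotz function. For arbitrary $M\in\calN$ we define the
spectral shift function
\begin{equation}\label{2.2}
\xi_{A,a}(\lambda)=\pi^{-1}\arg\big(1+a^*N_A(\lambda+i0)a\big)\in[0,1].
\end{equation}
By the exponential Herglotz representation \cite[Theorem~2.4]{GT00},
it determines $d_B$ up to a positive factor. So for equally normalized
$M$ and $\wti M$,
\begin{equation}\label{2.3}
\xi_{A,a}=\wti\xi_{A,a}\ \text{a.e.}\quad\text{implies}\quad
a^*N_Aa=a^*\wti N_Aa.
\end{equation}

\section{Multiplicity Theorems for Generic Boundary Conditions}
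\label{s3}

We use spectral averaging in the following form (cf.\ \cite{SW86}). If
$f$ is a scalar Herglotz function with $\Im(f)>0$ and $\omega_t$ is
the measure of $f/(1+tf)$, then $\int_\bbR\omega_t(Z)\,dt$ is the
Lebesgue measure of $Z$, for every Borel set $Z$. Since
\[
(N_{A+te_je_j^*})_{j,j}=(N_A)_{j,j}\big/\big(1+t(N_A)_{j,j}\big),
\]
this gives, for each $j$ and each Borel set $Z$ of Lebesgue measure
zero,
\begin{equation}\label{3.1}
(\Omega_{A+te_je_j^*})_{j,j}(Z)=0\quad\text{for a.e. }t\in\bbR.
\end{equation}
In particular, $\Omega_A(Z)=0$ for a.e.\ $A\in\calS_n$.

\begin{lemma}\label{l3.1}
Let $M\in\calN_d$. Then for a.e.\ $A\in\calS_n$,

\noindent (i). For each $\lambda\in\sigma(A)$, the matrix
$\Omega_A(\{\lambda\})$ has rank one and its $(1,1)$ entry is nonzero.

\noindent (ii). $N_A(iy)=o(y)$ and $(A'-M'(iy))^{-1}=o(y)$ as
$y\uparrow\infty$.
\end{lemma}

\begin{proof}
(i). By \eqref{3.1}, for a.e.\ $A$ no point of $\sigma(A)$ is a pole
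of $M$. For such $A$, the identity $(A-M)N_A=I_n$ shows that
$\ran(\Omega_A(\{\lambda\}))\subseteq\ker(A-M(\lambda))$. Let $n\geq2$
and let $E\subset\calS_n$ consist of the matrices annihilating some
nonzero vector orthogonal to $e_1$. This is a semialgebraic set of
dimension at most
\[
\beta(n-2)+s_{n-1}=s_n-1-\beta\leq s_n-2.
\]
Hence the set of all $M(\lambda)+X$, with $X\in E$ and $\lambda$ a
real point of analyticity of $M$, has measure zero in $\calS_n$. For
$A$ outside this set, $\ker(A-M(\lambda))$ meets $e_1^\perp$ only in
zero. This proves (i), the case $n=1$ being trivial.

(ii). The coefficient of $z$ in the representation of $N_A$ is the
mass at $0$ of the measure of $N_A(-1/z)$. It vanishes for a.e.\ $A$
by \eqref{3.1}, applied to $M(-1/z)$ and $Z=\{0\}$. The same argument
applies to $M'$.
\end{proof}

We say that a nonnegative matrix measure $\Omega$ has
\emph{multiplicity at most} $r$ if $d\Omega/d\tr(\Omega)$ has rank at
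most $r$ a.e.\ with respect to $\tr(\Omega)$.

\begin{lemma}\label{l3.2}
Let $M\in\calN$ and $1\leq r\leq n$, and suppose that
$\rank(\Im(M(\lambda+i0)))\leq r$ for a.e.\ $\lambda\in\bbR$. Then
$\Omega_A$ has multiplicity at most $r$ for a.e.\ $A\in\calS_n$.
\end{lemma}

\begin{proof}
The absolutely continuous part of $\Omega_A$ has multiplicity at most
$r$ for all $A$, by \cite[Theorem~6.6\,(i)]{GT00}. We show that the
singular part has multiplicity at most one for a.e.\ $A$.

Let $Z_j(A)$ be the set of $\lambda$ at which either $M(\lambda+i0)$
does not exist finitely, or the matrix obtained from
$A-M(\lambda+i0)$ by deleting row and column $j$ is not invertible. On
$\bbC_+$ the inverse of this submatrix of $A-M$ is a Herglotz matrix
and so has finite boundary values a.e. Thus $Z_j(A)$ has Lebesgue
measure zero. It does not depend on the entry $A_{j,j}$. By
\eqref{3.1} and Fubini's theorem, $(\Omega_A)_{j,j}(Z_j(A))=0$ for
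a.e.\ $A$ and all $j$. For such $A$ and $\tr(\Omega_A)$-a.e.\
$\lambda$, the point $\lambda$ lies outside some $Z_j(A)$, and hence
$\dim\ker(A-M(\lambda+i0))\leq1$.

Let $\rho_A=d\Omega_A/d\tr(\Omega_A)$. By Poltoratski's theorem
\cite{Po94}, at a.e.\ $\lambda$ with respect to the singular part of
$\tr(\Omega_A)$ one has
\[
|\tr(N_A(\lambda+i\varepsilon))|\to\infty,\quad
\frac{N_A(\lambda+i\varepsilon)}{\tr(N_A(\lambda+i\varepsilon))}
\to\rho_A(\lambda)\quad\text{as }\varepsilon\downarrow0.
\]
Dividing $(A-M)N_A=I_n$ by $\tr(N_A)$ then gives
$(A-M(\lambda+i0))\rho_A(\lambda)=0$, so $\rho_A(\lambda)$ has rank
one.
\end{proof}

\section{Uniqueness Theorems in the General Case}\label{s4}

The nonnegative matrices in $\calS_n$ of rank at most $r$ form a
semialgebraic set $P_r$ of dimension
\[
k_r=s_r+\beta r(n-r).
\]
In particular, $k_1=b_n-1$. For the elementary dimension theory of
semialgebraic sets used here and in Section~\ref{s6}, see
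\cite[Ch.~2]{BCR98}.

\begin{lemma}\label{l4.1}
Let $\rho\in P_r$ and $p=k_r+1$. Then for a.e.\
$(a_1,\dots,a_p)\in(\bbF^n)^p$, the only $\wti\rho\in P_r$ with
$a_j^*\wti\rho a_j=a_j^*\rho a_j$, $1\leq j\leq p$, is $\rho$.
\end{lemma}

\begin{proof}
If $\wti\rho\neq\rho$, the equation $a^*(\wti\rho-\rho)a=0$ defines a
real algebraic subset of $\bbF^n$ of dimension at most $\beta n-1$.
The set of all $(\wti\rho,a_1,\dots,a_p)$ that satisfy the $p$
equations with $\wti\rho\in P_r\backslash\{\rho\}$ therefore has
dimension at most $k_r+p(\beta n-1)<p\beta n$. Its projection to
$(\bbF^n)^p$ has measure zero.
\end{proof}

\begin{theorem}\label{t4.2}\mbox{}

\noindent (i). Let $M\in\calN_d$. For a.e.\ $A\in\calS_n$, and then
for a.e.\ $(a_1,\dots,a_{b_n})\in(\bbF^n)^{b_n}$, the $b_n+1$ spectra
\begin{equation}\label{4.1}
\sigma(A),\qquad\sigma(A+a_ja_j^*),\quad1\leq j\leq b_n,
\end{equation}
determine $M$.

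\noindent (ii). Let $M$ and $r$ be as in Lemma~\ref{l3.2} and put
$p=k_r+1$. For a.e.\ $A\in\calS_n$, and then for a.e.\
$(a_1,\dots,a_p)\in(\bbF^n)^p$, the following holds. If
$\wti M\in\calN$ is equally normalized with $M$, $\wti\Omega_A$ has
multiplicity at most $r$, and $\wti\xi_{A,a_j}=\xi_{A,a_j}$ a.e.\ for
$1\leq j\leq p$, then $\wti M=M$.
\end{theorem}

\begin{proof}
(ii). Fix $A$ as in Lemma~\ref{l3.2} and let
$\rho=d\Omega_A/d\tr(\Omega_A)$. By Lemma~\ref{l4.1} and Fubini's
theorem, a.e.\ $(a_1,\dots,a_p)$ has two properties. The vectors span
$\bbF^n$, and the conclusion of Lemma~\ref{l4.1} holds for
$\rho(\lambda)$ at $\tr(\Omega_A)$-a.e.\ $\lambda$. This choice does
not involve $\wti M$.

By \eqref{2.3},
\begin{equation}\label{4.2}
a_j^*\wti\Omega_Aa_j=a_j^*\Omega_Aa_j,\quad1\leq j\leq p.
\end{equation}
Put $\nu=\tr(\Omega_A)+\tr(\wti\Omega_A)$ and write
$d\Omega_A=h\rho\,d\nu$, $d\wti\Omega_A=\wti\rho\,d\nu$, with a scalar
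$h\geq0$. Then $\wti\rho\in P_r$ and
$a_j^*\wti\rho a_j=h\,a_j^*\rho a_j$, $\nu$-a.e. Where $h>0$, the
choice of the vectors gives $\wti\rho=h\rho$, $\nu$-a.e. Where $h=0$,
one has $\wti\rho a_j=0$ for all $j$, so $\wti\rho=0$. Hence
$\wti\Omega_A=\Omega_A$, and Lemma~\ref{l2.2}\,(ii) applies.

(i). Take $r=1$, so that $p=b_n$, and choose $A$ and the vectors as
above. If $\wti M$ has the spectra \eqref{4.1}, then $\wti\sigma(A)$
is simple because $\sigma(A)$ is. Lemma~\ref{l2.3}\,(ii) yields
\eqref{4.2}, and the rest of the argument is unchanged.
\end{proof}

The value $r=1$ in (ii) covers all purely singular measures, including
dense point and singular continuous ones. In general the number of
spectral shift functions used is governed by the multiplicity of the
absolutely continuous spectrum, which does not depend on the boundary
condition.

\section{Uniqueness from the Minimal Number of Spectra}\label{s5}

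To remove one spectrum from \eqref{4.1} we use perturbations of rank
two. For $2\leq j\leq n$ and $\zeta\in\bbF$, let
\[
B_j(\zeta)=\zeta e_1e_j^*+\overline\zeta e_je_1^*.
\]
Given $A\in\calS_n$ and $\varepsilon>0$, consider the boundary
conditions
\begin{equation}\label{5.1}
A,\qquad A+e_1e_1^*,\qquad A+B_j(\zeta),\quad2\leq j\leq n,
\end{equation}
where
\begin{equation}\label{5.2}
\zeta=\varepsilon\ \text{ if }\bbF=\bbR,\qquad
\zeta=\varepsilon(1\pm i)/2\ \text{ (both signs) if }\bbF=\bbC.
\end{equation}
There are $2+\beta(n-1)=b_n$ of them.

\begin{theorem}\label{t5.1}
Let $M\in\calN_d$, let $A\in\calS_n$ have properties (i) and (ii) of
Lemma~\ref{l3.1}, and write $N=N_A$. Suppose that
\begin{equation}\label{5.3}
1+\varepsilon\Re(N_{1,j}(\mu))\geq0,\quad2\leq j\leq n,
\quad\text{at every zero $\mu$ of $N_{1,1}$.}
\end{equation}
Then the spectra for the $b_n$ boundary conditions \eqref{5.1},
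\eqref{5.2} determine $M$.
\end{theorem}

By Lemma~\ref{l3.1}\,(i), the poles of $N_{1,1}$ are exactly those of
$N$. Hence $N$ is analytic at the zeros of $N_{1,1}$, and \eqref{5.3}
makes sense. These zeros are real, and $dN_{1,1}/dz>0$ there.

\begin{proof}
Let $\wti M\in\calN_d$ be equally normalized with $M$ and have the
same spectra. By Lemma~\ref{l2.3}\,(ii), $\wti d_B=d_B$ for each
perturbation $B$ in \eqref{5.1}. The choice $B=e_1e_1^*$ gives
\begin{equation}\label{5.4}
\wti N_{1,1}=N_{1,1}.
\end{equation}
Together with $\wti\sigma(A)=\sigma(A)$, this shows that $\wti N$ has
the same poles as $N$ and that its residues have rank one and nonzero
$(1,1)$ entry.

Fix $j\geq2$ and define
\begin{equation}\label{5.5}
u=\frac{N_{1,j}+N_{j,1}}{2},\quad v=\frac{N_{1,j}-N_{j,1}}{2i},\quad
S=N_{j,j}-\frac{u^2+v^2}{N_{1,1}},
\end{equation}
and similarly $\wti u,\wti v,\wti S$. These functions are meromorphic
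and real on $\bbR$. Since $u^2+v^2=N_{j,1}N_{1,j}$, block inversion of
$N=(A-M)^{-1}$ shows that $S$ is the diagonal entry of $(A'-M')^{-1}$
belonging to $e_j$. Thus $S$ and $\wti S$ are scalar Herglotz
functions. We claim that $\wti S=S$.

First we express the data in terms of \eqref{5.5}. One computes
\begin{align*}
d_{B_j(\zeta)}
&=(1+\zeta N_{j,1})(1+\overline\zeta N_{1,j})
 -|\zeta|^2N_{1,1}N_{j,j}\\
&=1+2\Re(\zeta)u+2\Im(\zeta)v-|\zeta|^2N_{1,1}S.
\end{align*}
If $\bbF=\bbR$, then $v=\wti v=0$ and the determinant equals
$1+2\varepsilon u-\varepsilon^2N_{1,1}S$. If $\bbF=\bbC$, the two
determinants have difference $2\varepsilon v$ and sum
$2+2\varepsilon u-\varepsilon^2N_{1,1}S$. In both cases, by
\eqref{5.4},
\begin{equation}\label{5.6}
\wti v=v,\qquad
2\wti u-\varepsilon N_{1,1}\wti S=2u-\varepsilon N_{1,1}S.
\end{equation}

Next we compare the measures of $S$ and $\wti S$. At a pole of $N$ the
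residue has rank one, so $N_{1,1}N_{j,j}-N_{j,1}N_{1,j}$ has at most a
simple pole there, while $N_{1,1}$ has a simple pole. Hence $S$ is
analytic at such a point, and so is $\wti S$. Both measures are
therefore carried by the zeros $\mu$ of $N_{1,1}$. Their masses at
$\mu$ are
\begin{equation}\label{5.7}
\frac{u(\mu)^2+v(\mu)^2}{(dN_{1,1}/dz)(\mu)}\quad\text{and}\quad
\frac{\wti u(\mu)^2+v(\mu)^2}{(dN_{1,1}/dz)(\mu)}.
\end{equation}
At $z=\mu$ the function $N_{1,1}S$ takes the value $-u^2-v^2$, and
$N_{1,1}\wti S$ takes the value $-\wti u^2-v^2$. So \eqref{5.6}
becomes
\[
(1+\varepsilon\wti u(\mu))^2=(1+\varepsilon u(\mu))^2.
\]
Either $\wti u(\mu)=u(\mu)$, or $\wti u(\mu)=-u(\mu)-2/\varepsilon$.
In the second case \eqref{5.3} gives
\[
\wti u(\mu)^2-u(\mu)^2=4\varepsilon^{-2}(1+\varepsilon u(\mu))\geq0.
\]
By \eqref{5.7}, the measure of $\wti S$ dominates that of $S$.
Moreover, $S$ has no linear term in its representation \eqref{1.1}, by
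Lemma~\ref{l3.1}\,(ii), and the linear term of $\wti S$ is
nonnegative. Consequently, $F=\wti S-S$ satisfies $\Im(F)\geq0$ on
$\bbC_+$.

Now we use the normalization through Lemma~\ref{l2.2}\,(i). In case
(a), $F(i)=0$, which forces $F=0$. In case (b), $F(iy)=o(1/y)$. Since
$y\Im(F(iy))$ is at least $\int y^2(\lambda^2+y^2)^{-1}\,d\omega$,
where $\omega$ is the measure of $F$, one gets $\omega=0$ and again
$F=0$. This proves the claim, and \eqref{5.6} yields $\wti u=u$.

We have shown that $N$ and $\wti N$ have the same first row and the
same first column. A matrix $\rho$ of rank one with $\rho_{1,1}\neq0$
satisfies $\rho_{k,l}=\rho_{k,1}\rho_{1,l}/\rho_{1,1}$. Hence all
residues of $N$ and $\wti N$ agree, that is,
$\wti\Omega_A=\Omega_A$. Lemma~\ref{l2.2}\,(ii) completes the proof.
\end{proof}

For $n=1$ condition \eqref{5.3} is empty, and one recovers the
theorem of Borg and Donoghue. In general \eqref{5.3} holds for all
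small $\varepsilon$ as soon as $N$ is bounded on the zero set of
$N_{1,1}$. In particular:

\begin{corollary}\label{c5.2}
Every rational $M\in\calN_d$ is determined by the $b_n$ spectra for
\eqref{5.1}, \eqref{5.2}, for a.e.\ $A\in\calS_n$ and all sufficiently
small $\varepsilon>0$.
\end{corollary}

\section{Optimality of the Number of Spectra}\label{s6}

In the lower bound we admit all self-adjoint boundary conditions, not
only those of the form \eqref{1.2}. They are parametrized by the set
$\calU$ of unitary $n\times n$ matrices, taken symmetric if
$\bbF=\bbR$, so that $\dim\calU=s_n$. With
\[
\Theta(z)=(M(z)-iI_n)(M(z)+iI_n)^{-1},
\]
the spectrum for $U\in\calU$ is the list of real zeros of
$\det(U-\Theta)$, counted with multiplicity. For rational $M$ we
include a possible zero at $\infty$. If $U=(A-iI_n)(A+iI_n)^{-1}$,
then
\[
U-\Theta=2i(A+iI_n)^{-1}(A-M)(M+iI_n)^{-1},
\]
and the proof of Lemma~\ref{l2.3}\,(i) shows that the finite part of
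this spectrum is $\sigma(A)$.

For $L\geq n$, let $\calM_L$ be the set of all functions
\begin{equation}\label{6.1}
M(z)=\sum_{l=1}^L\rho_l\,\frac{1+t_lz}{t_l-z},\quad t_1<\dots<t_L,
\quad\sum_{l=1}^L\rho_l=I_n,
\end{equation}
where each $\rho_l\in\calS_n$ is nonnegative and of rank one. Then
$\calM_L\subset\calN_d$ and $M(i)=iI_n$ for all $M\in\calM_L$. The
tuples $(\rho_1,\dots,\rho_L)$ with positive definite sum form a set
of dimension $L(b_n-1)$. A congruence reduces the sum to $I_n$, and so
\begin{equation}\label{6.2}
\dim\calM_L=Lb_n-s_n.
\end{equation}

\begin{theorem}\label{t6.1}
Let $L>b_ns_n$. For every $M\in\calM_L$ outside a semialgebraic subset
of lower dimension the following hold.

\noindent (i). For every choice of $b_n-1$ elements of $\calU$ there
is an $\wti M\in\calM_L$, $\wti M\neq M$, with the same $b_n-1$
spectra. Thus the smallest number of spectra that determine $M$ is
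exactly $b_n$.

\noindent (ii). The smallest number is also exactly $b_n$ for
$M\circ f$, where $f(z)=\tan(z)/\tanh(1)$. The function $M\circ f$ is
the Weyl--Titchmarsh matrix of a densely defined symmetric operator
with deficiency indices $(n,n)$.
\end{theorem}

\begin{proof}
(i). One has
\[
\det(U-\Theta)=\frac{\det\big((U-I_n)M+i(U+I_n)\big)}{\det(M+iI_n)}.
\]
Since the $\rho_l$ have rank one, each determinant on the right
becomes a polynomial of degree at most $L$ after multiplication by
$\prod_l(t_l-z)$. The quotient does not vanish at $z=i$. Hence each
spectrum consists of at most $L$ points of $\bbR\cup\{\infty\}$, and
it depends semialgebraically on $(M,U)$.

Put $p=b_n-1$. Let $T\subseteq\calM_L\times\calU^p$ consist of those
$(M,U_1,\dots,U_p)$ for which no other element of $\calM_L$ has the
same $p$ spectra as $M$. This set is semialgebraic by the
Tarski--Seidenberg theorem. The map that sends a point of $T$ to its
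$p$ spectra together with $(U_1,\dots,U_p)$ is semialgebraic and
injective. By \eqref{6.2} and $L>b_ns_n$,
\[
\dim T\leq p(L+s_n)<Lb_n-s_n=\dim\calM_L.
\]
Every $M$ outside the projection of $T$ to $\calM_L$ has the stated
property. That $b_n$ spectra suffice is Corollary~\ref{c5.2}.

(ii). The function $f$ is a meromorphic Herglotz function with
$f(i)=i$, and it is locally injective as a map from $\bbR$ to
$\bbR\cup\{\infty\}$. The spectra of $M\circ f$ are the preimages
under $f$ of those of $M$. With $\wti M$ as in (i), the function
$\wti M\circ f\neq M\circ f$ shows that $b_n-1$ spectra do not
suffice.

For a.e.\ $A$, Lemma~\ref{l3.1} applies to both $M$ and $M\circ f$. In
particular the rational function $N_A$ is analytic at $\infty$. Then
$N_A\circ f$ takes only finitely many values on the zeros of its
$(1,1)$ entry, and Theorem~\ref{t5.1} applies for small $\varepsilon$.

Finally, $M(f(iy))\to M(i/\tanh(1))$ as $y\uparrow\infty$, and this
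limit has positive definite imaginary part. So $M\circ f$ has no
linear term, and its measure has infinite mass in every direction.
Since $M(f(i))=iI_n$, the realization theorem in
\cite[Sect.~7]{GT00} provides the operator.
\end{proof}

\begin{remark}\label{r6.2}
The boundary conditions in \eqref{4.1} cannot be chosen independently
of $M$. Fix $A$ and $a_1,\dots,a_p$ with $p<s_n$. There is a nonzero
$X\in\calS_n$ with $a_j^*Xa_j=0$ for all $j$. For small real $\delta$
define $M_\delta\in\calN_d$ by
\[
(A-M_\delta(z))^{-1}=-(I_n+\delta X)\,\frac1z
+(I_n-\delta X)\,\frac{1+z}{1-z}.
\]
These functions are distinct and agree at $z=i$. By
Lemma~\ref{l2.3}\,(i), they have the same spectra for $A$ and for all
$A+a_ja_j^*$. Conversely, if the matrices $a_ja_j^*$ span $\calS_n$,
then by Lemma~\ref{l2.3}\,(ii) the corresponding spectra and
$\sigma(A)$ determine every $M\in\calN_d$. So the quadratic count
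$s_n+1$ is optimal for a fixed family of this particular form. The
obstruction is the presence of multiple eigenvalues, which
Lemma~\ref{l3.1} removes.
\end{remark}

\section{Applications}\label{s7}

We begin with the two abstract settings of \cite[Sect.~7]{GT00} and
take $\bbF=\bbC$.

Let $H$ be a densely defined closed prime symmetric operator with
deficiency indices $(n,n)$. Fix a self-adjoint extension $H_0$ and an
orthonormal basis $u_1,\dots,u_n$ of $\ker(H^*-i)$. The matrix
\[
M(z)=zI_n+(1+z^2)\big((u_j,(H_0-z)^{-1}u_k)\big)_{1\leq j,k\leq n}
\]
satisfies $M(i)=iI_n$ and determines these data up to unitary
equivalence. The self-adjoint extensions $H_A$ whose domains meet that
of $H_0$ only in the domain of $H$ are parametrized by $A\in\calS_n$.
The operator $H_A$ is unitarily equivalent to multiplication by
$\lambda$ in $L^2(\bbR;d\Omega_A)$. Any two functions $M$ of this kind
satisfy (a) of Definition~\ref{d2.1}.

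Alternatively, let $H_0$ be self-adjoint in $\calH$, let
$K:\bbC^n\to\calH$ be an isometry whose range is generating for $H_0$,
and put $H_A=H_0+KAK^*$. With $M(z)=-(K^*(H_0-z)^{-1}K)^{-1}$ one has
\[
K^*(H_A-z)^{-1}K=N_A(z).
\]
Again $M$ determines $(H_0,K)$ up to unitary equivalence. Since
$M(iy)/(iy)\to I_n$, any two such functions satisfy (b) of
Definition~\ref{d2.1} with $m(y)=iy$. Theorem~\ref{t4.2} and
Corollary~\ref{c5.2} therefore give the following result.

\begin{theorem}\label{t7.1}
In either setting, suppose that $H_0$ has purely discrete spectrum.
Then the spectra of $2n+1$ of the operators $H_A$, chosen as in
Theorem~\ref{t4.2}\,(i), determine the data up to unitary equivalence
among all data of the same kind with discrete spectrum. In the second
setting $2n$ spectra suffice if $\dim\calH<\infty$.
\end{theorem}

Finally we turn to Schr\"odinger operators, with $\bbF=\bbC$ or
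$\bbF=\bbR$. Consider $-d^2/dx^2+Q$ on $(0,\ell)$, where $Q$ takes
values in $\calS_n$. Call $Q$ \emph{admissible} in either of two
cases:
\begin{itemize}
\item $\ell<\infty$ and $Q$ is integrable. We then impose the
Dirichlet condition at $\ell$.
\item $\ell=\infty$, $Q$ is integrable on bounded intervals, the limit
point case holds at $\infty$, and the spectrum is discrete.
\end{itemize}
Let $H_A$ be the realization with $u'(0)=Au(0)$. From here on a prime
denotes $d/dx$. If $\Psi$ is the matrix-valued Weyl solution, then
$M=\Psi'(0)\Psi(0)^{-1}$ belongs to $\calN_d$. The function $N_A$ is
the Green's matrix of $H_A$ at $(0,0)$, and $\sigma(A)$ is the
spectrum of $H_A$ counted with multiplicity.

We use two known facts. First, $M$ determines $Q$ a.e.\ \cite{Ca02},
\cite{GKM02}, \cite{Yu06}. Second, by \cite{CG01},
\begin{equation}\label{7.1}
M(iy)=i(iy)^{1/2}I_n+o(1)\quad\text{as }y\uparrow\infty.
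\end{equation}
By \eqref{7.1}, any two admissible potentials have equally normalized
Weyl--Titchmarsh matrices.

\begin{theorem}\label{t7.2}
Let $Q$ be admissible on $(0,\ell)$. Then

\noindent (i). For a.e.\ $A$, and then for a.e.\ $a_1,\dots,a_{b_n}$,
the $b_n+1$ spectra \eqref{4.1} determine $Q$ among all admissible
potentials on $(0,\ell)$.

\noindent (ii). If $\ell<\infty$, then for a.e.\ $A$ and all
sufficiently small $\varepsilon>0$, the $b_n$ spectra for \eqref{5.1},
\eqref{5.2} determine $Q$ among all admissible potentials on
$(0,\ell)$.

In particular, every integrable Hermitian potential on a compact
interval is determined by $2n$ spectra, and every real symmetric one
is determined, among real symmetric potentials, by $n+1$ spectra.
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{t4.2}\,(i). For (ii), put
$Q_0=\frac12\int_0^\ell Q(x)\,dx$. Choose $A$ as in Lemma~\ref{l3.1}
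and such that no eigenvector of $A+Q_0$ is orthogonal to $e_1$. Both
conditions hold for a.e.\ $A$. By Theorem~\ref{t5.1} it suffices to
show that $N=N_A$ is bounded on the zero set of $N_{1,1}$.

For $z=k^2$, $k>0$, take for $\Psi$ the solution of
\[
\Psi(x)=\sin(k(\ell-x))I_n
+k^{-1}\int_x^\ell\sin(k(y-x))Q(y)\Psi(y)\,dy.
\]
One iteration and the Riemann--Lebesgue lemma give, as
$k\uparrow\infty$,
\begin{align}
\Psi(0)&=\sin(k\ell)I_n+O(1/k),\label{7.2}\\
W:=A\Psi(0)-\Psi'(0)&=k\cos(k\ell)I_n+\sin(k\ell)(A+Q_0)+o(1).
\label{7.3}
\end{align}
Moreover, $N=\Psi(0)W^{-1}$.

Suppose that $\|N(\mu_l)\|\to\infty$ along a sequence of zeros of
$N_{1,1}$. These zeros interlace the points of $\sigma(A)$, which is
bounded from below, so $\mu_l=k_l^2\to\infty$. By \eqref{7.2},
$\|W^{-1}\|\to\infty$ along the sequence, and by \eqref{7.3},
$k_l\cos(k_l\ell)$ stays bounded. After passing to a subsequence,
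$\sin(k_l\ell)$ tends to $1$ or to $-1$, and
\[
N(\mu_l)^{-1}=W\Psi(0)^{-1}\to X=tI_n+A+Q_0,\qquad
N(\mu_l)/\|N(\mu_l)\|\to P,
\]
for some $t\in\bbR$ and some $P$ with $\|P\|=1$. Then $XP=PX=0$. By
the choice of $A$, the kernel of $X$ is spanned by a unit vector $c$
with $c_1\neq0$. Hence $P=\gamma cc^*$ with $|\gamma|=1$, and
$P_{1,1}\neq0$. This contradicts $N_{1,1}(\mu_l)=0$.
\end{proof}

\end{document}
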